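\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[hmargin=3cm,vmargin=3cm]{geometry}
\usepackage{hyperref}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbN}{\mathbb{N}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\sC}{\mathsf{C}}
\newcommand{\sF}{\mathsf{F}}
\newcommand{\sM}{\mathsf{M}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\sQ}{\mathsf{Q}}
\newcommand{\sR}{\mathsf{R}}
\newcommand{\sS}{\mathsf{S}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\sU}{\mathsf{U}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\tr}{tr}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
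\newtheorem{theoremintro}{Theorem}
\renewcommand{\thetheoremintro}{\Alph{theoremintro}}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{exm}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Shift equivalence relations for infinite and labelled graphs]{Shift equivalence relations with optimal lag \\ for infinite and labelled graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bilich, Dor-On and Ruiz proved that aligned, balanced and compatible shift equivalence of finite essential matrices coincide with strong shift equivalence, and left open whether the lag is preserved. We show that all four relations coincide at every fixed lag, for essential matrices of arbitrary size with arbitrary cardinal entries. For finite matrices over $\bbN[G]$ we find the optimal bound: aligned lag $m$ gives strong lag $m$ when the group $G$ is torsion-free, and $2m-1$ otherwise. We also show that strong shift equivalence of graph C*-correspondences descends to adjacency matrices, with the same lag, for a large class of countable graphs. It does not descend in general, which answers a question of Carlsen, Dor-On and Eilers.
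\end{abstract}

\maketitle

\section{Introduction}

The classification of topological Markov chains is, by a theorem of Williams \cite{Wil73}, a problem about factoring matrices: two shifts of finite type are conjugate exactly when their adjacency matrices are strong shift equivalent (SSE). The same relation is used for infinite matrices in the study of countable state Markov shifts \cite{Wag88}, and for matrices over group semirings in the study of stochastic Markov chains and group extensions \cite{PT82, BS17}. The weaker relation of shift equivalence is easier to handle, but Kim and Roush \cite{KR99} showed that it does not imply SSE, even for finite primitive matrices.

\begin{dfn}\label{d:sse}
Let $\sA$ and $\sB$ be square matrices with cardinal entries, and let $m\geq 1$. They are \emph{shift equivalent with lag $m$} if there are matrices $\sR,\sS$ with cardinal entries such that
\[
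\sR\sS=\sA^m,\qquad \sS\sR=\sB^m,\qquad \sA\sR=\sR\sB,\qquad \sB\sS=\sS\sA .
\]
They are \emph{SSE with lag $m$} if there are matrices $\sR_1,\dots,\sR_m,\sS_1,\dots,\sS_m$ with cardinal entries such that
\begin{equation}\label{eq:sse}
\sA=\sR_1\sS_1,\qquad \sS_k\sR_k=\sR_{k+1}\sS_{k+1}\quad (0<k<m),\qquad \sS_m\sR_m=\sB .
\end{equation}
\end{dfn}

Working in this generality, Carlsen, Dor-On and Eilers \cite{CDE} realized the four equations of shift equivalence by bijections between sets of paths, and imposed coherence conditions on the bijections. This leads to aligned, balanced and compatible shift equivalence (Definition \ref{d:rel}). For finite essential matrices they showed that compatible shift equivalence is the same as SSE. Bilich, Dor-On and Ruiz \cite[Corollary 3.7]{BDR} then proved that the three relations agree at each lag, so that for finite essential matrices all three characterize SSE. The passage to SSE in these papers gives no control of the lag, and \cite[Remark 3.8]{BDR} leaves open whether aligned lag $m$ implies SSE with lag $m$. Our first result shows that it does, and that no finiteness is needed.

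\begin{theoremintro}\label{t:A}
Let $\sA$ and $\sB$ be essential square matrices with cardinal entries over arbitrary index sets, and let $m\geq1$. Then $\sA$ and $\sB$ are aligned, balanced or compatible shift equivalent with lag $m$ if and only if they are SSE with lag $m$. If $\sA$ and $\sB$ are finite (or countable), the matrices in \eqref{eq:sse} can be chosen finite (or countable, respectively).
\end{theoremintro}

Two recent papers are close to this result. Li and Ery\"uzl\"u Paulovicks \cite{LE} showed that the three relations agree for regular and full C*-correspondences. Bilich and Dor-On \cite{BD} obtained SSE of finite essential matrices from graded Morita equivalence of Leavitt path algebras, by taking Jordan--H\"older multiplicities along a chain of intersections of finite dimensional algebras. Their argument can be adapted to give the finite case of Theorem \ref{t:A}, but it depends on finite dimensionality. We use instead a chain of inverse semigroups, and obtain the matrices by counting along their orbits.

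All of these relations make sense when edges carry labels in a group $G$. We call the resulting matrices \emph{$G$-matrices}. The finite ones are the usual matrices over $\bbN[G]$. Here the lag need not be preserved, and our second result determines exactly how much can be lost.

\begin{theoremintro}\label{t:B}
Let $G$ be a group and $m\geq1$. For essential $G$-matrices $\sA$ and $\sB$, aligned, balanced and compatible shift equivalence with lag $m$ coincide, follow from SSE with lag $m$, and imply SSE with lag $2m-1$. Moreover:
\begin{enumerate}
\item if $G$ is torsion-free and $\sA^m$ has entries in $\bbN[G]$, they imply SSE with lag $m$;
\item if $G$ is non-trivial and $m\geq 2$, there are primitive $G$-matrices over a finite index set which are aligned shift equivalent with lag $m$, but not SSE with any lag smaller than $2m-1$. If $G$ has torsion, they can be chosen with entries in $\bbN[G]$.
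\end{enumerate}
\end{theoremintro}

Thus, for finite matrices over $\bbN[G]$ the optimal bound is $m$ when $G$ is torsion-free and $2m-1$ otherwise. For arbitrary $G$-matrices it is $m$ when $G$ is trivial and $2m-1$ otherwise.

Muhly, Pask and Tomforde \cite{MPT08} defined SSE for C*-correspondences by replacing the products in \eqref{eq:sse} with interior tensor products. Each matrix $\sA$ with cardinal entries has a graph correspondence $X(\sA)$, and SSE of matrices implies SSE of their graph correspondences. The converse was left open in \cite[Remark 3.6]{CDE}, and was proved for finite essential matrices in \cite[Theorem 5.6]{BDR}. That proof uses regularity to reduce to intermediate coefficient algebras which consist of compact operators. Such a reduction is not available for graphs with infinite emitters.

We say that a matrix $\sA$ over $V\times V$ has \emph{finite intervals} if the set
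\begin{equation}\label{eq:interval}
\{u\in V : \sA^i(v,u)\neq0 \text{ and } \sA^j(u,v')\neq 0\}
\end{equation}
is finite for all $v,v'\in V$ and $i,j\geq0$. This holds when $V$ is finite, whatever the entries. It also holds when all powers of $\sA$ have finite entries, and so for row-finite matrices, column-finite matrices, and irreducible matrices of finite Gurevich entropy.

\begin{theoremintro}\label{t:C}
Let $\sA$ and $\sB$ be countable square matrices with entries in $\bbN\cup\{\aleph_0\}$. Suppose that both are essential with finite intervals, or that both have finite index sets. Then $X(\sA)$ and $X(\sB)$ are SSE with lag $m$ if and only if $\sA$ and $\sB$ are SSE with lag $m$.
\end{theoremintro}

The intermediate matrices we obtain here are countable. We do not characterize the pairs for which the conclusion holds, but our last result shows that the hypothesis cannot be dropped, even for only one of the two matrices. Hence the question in \cite[Remark 3.6]{CDE} has a negative answer.

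\begin{theoremintro}\label{t:D}
There is a countable primitive matrix $\sB$ such that $X([\aleph_0])$ and $X(\sB)$ are SSE with lag $2$, while $[\aleph_0]$ and $\sB$ are not SSE. There are also countable primitive matrices with entries in $\{0,1\}$ which are not SSE although their graph correspondences are.
\end{theoremintro}

Section \ref{s:prelim} fixes the definitions. In Section \ref{s:same} we prove Theorem \ref{t:A} together with the torsion-free case of Theorem \ref{t:B}. Section \ref{s:groups} contains the bound $2m-1$ and the examples which attain it. Section \ref{s:corr} treats graph correspondences and proves Theorems \ref{t:C} and \ref{t:D}.

\section{Preliminary}\label{s:prelim}

In this section we set up notation, following \cite{CDE, BDR} where possible. Background on symbolic dynamics and on Hilbert C*-modules can be found in \cite{LM95} and \cite{Lan95}.

Fix a group $G$. A \emph{$G$-matrix} $\sF$ over $V\times W$ is a matrix whose entries are formal sums $\sum_{g\in G}n_g g$ with arbitrary cardinal coefficients. We realize it by a set $E_\sF$ of edges, with source, range and label maps $s\colon E_\sF\to V$, $r\colon E_\sF\to W$ and $\ell\colon E_\sF\to G$, so that $\sF(v,w)$ is the sum of the labels of the edges from $v$ to $w$. A product $\sF\sF'$ is realized by the fibered product
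\[
E_\sF\times E_{\sF'}=\{ee' : r(e)=s(e')\},\qquad \ell(ee')=\ell(e)\ell(e').
\]
For a square matrix, $E_\sF^k$ is the set of paths of length $k$, and $E_\sF^0=V$. A \emph{path isomorphism} is a bijection between fibered products which preserves $s$, $r$ and $\ell$. One exists exactly when the corresponding matrix products are equal. Matrices with cardinal entries are the case $G=\{1\}$, and Definition \ref{d:sse} applies verbatim to $G$-matrices. Inserting an identity matrix shows that SSE with lag $m$ implies SSE with every larger lag.

We call $\sF$ \emph{finite} (or \emph{countable}) if $V$, $W$ and $E_\sF$ are. It is \emph{essential} if none of its rows or columns vanishes, and \emph{primitive} if it is square and some positive power of it has no zero entry.

\begin{dfn}\label{d:rel}
Let $\sA$ and $\sB$ be square $G$-matrices indexed by $V$ and $W$. A \emph{concrete shift with lag $m$} between them consists of $G$-matrices $\sR$ and $\sS$ and path isomorphisms
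\begin{align*}
\varphi_\sR&\colon E_\sA\times E_\sR\to E_\sR\times E_\sB, & \varphi_\sS&\colon E_\sB\times E_\sS\to E_\sS\times E_\sA,\\
\psi_\sA&\colon E_\sR\times E_\sS\to E_\sA^m, & \psi_\sB&\colon E_\sS\times E_\sR\to E_\sB^m .
\end{align*}
Define $\varphi_\sR^{(k)}\colon E_\sA^k\times E_\sR\to E_\sR\times E_\sB^k$ by $\varphi_\sR^{(0)}=\id$ and $\varphi_\sR^{(k)}=(\varphi_\sR\times\id)(\id\times\varphi_\sR^{(k-1)})$, and define $\varphi_\sS^{(k)}$ likewise. The concrete shift is
\begin{enumerate}
\item \emph{aligned} if $(\psi_\sA\times\id)(\id\times\varphi_\sS)(\varphi_\sR\times\id)=\id\times\psi_\sA$,
\item \emph{balanced} if $(\id\times\varphi_\sS^{(m)})(\varphi_\sR^{(m)}\times\id)=\psi_\sA^{-1}\times\psi_\sA$,
\item \emph{compatible} if $\varphi_\sR^{(m)}=(\id\times\psi_\sB)(\psi_\sA^{-1}\times\id)$,
\end{enumerate}
where in each case we also require the equation with $(\sA,\sR)$ and $(\sB,\sS)$ interchanged. When such a concrete shift exists, $\sA$ and $\sB$ are called aligned, balanced or compatible shift equivalent with lag $m$.
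\end{dfn}

If $\sA$ and $\sB$ are essential, the equations $\sR\sS=\sA^m$ and $\sS\sR=\sB^m$ force $\sR$ and $\sS$ to be essential. We use this without further comment.

An \emph{$\A$--$\B$ correspondence} is a right Hilbert $\B$-module with a non-degenerate left action of $\A$ by adjointable operators. Two correspondences $X$ and $Y$, over $\A$ and $\B$ respectively, are \emph{SSE with lag $m$} if there are C*-algebras $\A=\C_0,\C_1,\dots,\C_m=\B$, together with $\C_{k-1}$--$\C_k$ correspondences $R_k$ and $\C_k$--$\C_{k-1}$ correspondences $S_k$, such that
\begin{equation}\label{eq:csse}
X\cong R_1\otimes S_1,\qquad S_k\otimes R_k\cong R_{k+1}\otimes S_{k+1}\quad(0<k<m),\qquad S_m\otimes R_m\cong Y .
\end{equation}
By \cite[Propositions 3.2 and 3.3]{CDE}, a $c_0(V)$--$c_0(W)$ correspondence $X$ is determined up to unitary isomorphism by the matrix $\sF(v,w)=\dim\delta_vX\delta_w$. Every matrix $\sF$ with cardinal entries arises from such a correspondence $X(\sF)$, and $X(\sF)\otimes X(\sF')\cong X(\sF\sF')$.

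\section{Aligned shift equivalence implies SSE with the same lag}\label{s:same}

In this section we prove Theorem \ref{t:A} and Theorem \ref{t:B}(1). The first two propositions are known for matrices over $\bbN$ (see \cite[Section 4]{CDE} and \cite[Section 3]{BDR}, and compare \cite[Section 4]{LE}). We include short proofs which cover our setting.

\begin{prp}\label{p:three}
A concrete shift between essential $G$-matrices is aligned if and only if it is balanced, if and only if it is compatible.
\end{prp}

\begin{proof}
Identify $E_\sR\times E_\sS$ with $E_\sA^m$ and $E_\sS\times E_\sR$ with $E_\sB^m$ through $\psi_\sA$ and $\psi_\sB$. Then $f=\varphi_\sR^{(m)}$ permutes $E_\sR\times E_\sS\times E_\sR$, the map $h=\varphi_\sS^{(m)}$ permutes $E_\sS\times E_\sR\times E_\sS$, and
\[
\theta_k=(\id\times\varphi_\sS^{(k)})(\varphi_\sR^{(k)}\times\id)
\]
permutes $E_\sA^{m+k}$. The three equations displayed in Definition \ref{d:rel} read $\theta_1=\id$, $\theta_m=\id$ and $f=\id$. By symmetry it suffices to derive these.

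Maps acting on disjoint factors commute, so $\theta_k=(\theta_1\times\id)(\id\times\theta_{k-1})$. Hence an aligned shift is balanced.

For a balanced shift we have $f\times\id=\id\times h^{-1}$ and $h^{-1}\times\id=\id\times f$. Thus $f\times\id_{\sS\sR}=\id_{\sR\sS}\times f$, and so $f\times\id_{\sS\sR\sS\sR}=\id_{\sR\sS\sR\sS}\times f$. The right side fixes the first three edges of a path. Since every path can be prolonged, $f=\id$.

Finally, we have
\[
\varphi_\sR^{(m+1)}=(\varphi_\sR\times\id)(\id\times f)=(f\times\id)(\id\times\varphi_\sR),
\]
and similarly for $\varphi_\sS^{(m+1)}$. If $f$ and $h$ are identities, the first expressions give $\theta_{m+1}=\theta_1\times\id_{\sA^m}$ and the second give $\theta_{m+1}=\id_{\sA^m}\times\theta_1$. Hence $\theta_1\times\id_{\sA^{2m}}=\id_{\sA^{2m}}\times\theta_1$, and $\theta_1=\id$ as before.
\end{proof}

\begin{prp}\label{p:easy}
If two $G$-matrices are SSE with lag $m$, then they are aligned shift equivalent with lag $m$.
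\end{prp}

\begin{proof}
Given \eqref{eq:sse}, choose path isomorphisms $E_{\sS_k}\times E_{\sR_k}\to E_{\sR_{k+1}}\times E_{\sS_{k+1}}$ for $0<k<m$. A composable word in these matrices is a walk on $\{0,\dots,m\}$, where $\sR_k$ is the step from $k-1$ to $k$ and $\sS_k$ is the reverse step. The substitution $\sS_k\sR_k\to\sR_{k+1}\sS_{k+1}$ raises the walk, and repeated substitution ends at the highest walk with the same length and endpoints. Two different substitutions available in one word occupy disjoint positions, so their path isomorphisms commute. By induction on the number of remaining substitutions, the resulting path isomorphism to the highest walk does not depend on their order.

This gives a canonical path isomorphism between any two words with the same length and endpoints. Canonical isomorphisms are closed under composition and fibered products. Represent $\sA$, $\sB$, $\sR$ and $\sS$ by the words $\sR_1\sS_1$, $\sS_m\sR_m$, $\sR_1\cdots\sR_m$ and $\sS_m\cdots\sS_1$, and let the four maps of the concrete shift be canonical. Both sides of each alignment equation are then canonical, and hence equal.
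\end{proof}

We turn to the converse. Fix essential $G$-matrices $\sA$ and $\sB$ and a concrete shift between them. Write $\varphi=\varphi_\sR$, and assume only the single equation
\begin{equation}\label{eq:comp}
\varphi^{(m)}=(\id\times\psi_\sB)(\psi_\sA^{-1}\times\id).
\end{equation}
For $ax\in E_\sA\times E_\sR$ let $a\cdot x\in E_\sR$ be the first edge of $\varphi(ax)$. For $v\in V$ let $vE_\sR$ be the non-empty set of edges of $\sR$ with source $v$.

A \emph{move} is a partial bijection $t$ of $E_\sR$ such that $r(tx)=r(x)$ for all $x\in\dom t$, and $\ell(tx)\ell(x)^{-1}$ does not depend on $x$. When $t$ is non-empty we call this element of $G$ the \emph{degree} $\deg t$. Moves form an inverse semigroup, and the degree is multiplicative on non-empty products. A move $t$ induces the partial bijection $\hat t=\varphi^{-1}(t\times\id)\varphi$ of $E_\sA\times E_\sR$. For $a,a'\in E_\sA$ we define its \emph{coefficient} $t_{a',a}$ by
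\[
t_{a',a}\,x=x' \quad\Longleftrightarrow\quad \hat t(ax)=a'x' .
\]
Since $\varphi$ preserves ranges and labels, $t_{a',a}$ is a move. When it is non-empty,
\begin{equation}\label{eq:deg}
\deg t_{a',a}=\ell(a')^{-1}(\deg t)\,\ell(a).
\end{equation}

Let $T_m$ be the inverse semigroup of all moves whose domain has at most one point. For $k=m,\dots,1$, let $T_{k-1}$ be the semigroup generated by the coefficients of the elements of $T_k$. It is an inverse semigroup because $(t_{a',a})^{-1}=(t^{-1})_{a,a'}$.

\begin{lem}\label{l:semi}
The semigroups $T_0,\dots,T_m$ have the following properties.
\begin{enumerate}
\item The domains of the elements of $T_k$ cover $E_\sR$, and each lies in a single set $vE_\sR$.
\item For $k\geq1$, every element of $T_{k-1}$ is a union of elements of $T_k$.
\item The non-empty elements of $T_0$ are the identity maps of the sets $vE_\sR$.
\end{enumerate}
\end{lem}

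\begin{proof}
All three parts are proved by downward induction on $k$.

(1) This is clear for $T_m$. The domain of $t_{a',a}$ lies in $r(a)E_\sR$, which gives the second assertion. Given $x\in E_\sR$, choose $a$ with $r(a)=s(x)$ and $t\in T_k$ with $a\cdot x\in\dom t$. Then $ax\in\dom\hat t$, so $x\in\dom t_{a',a}$ for some $a'$.

(2) Every move is a union of elements of $T_m$. Taking coefficients preserves unions. So if $t\in T_k$ is a union of elements of $T_{k+1}$, then $t_{a',a}$ is a union of elements of $T_k$. This property passes to products.

(3) Say that a move $t$ has \emph{depth $k$} if there is a range-preserving partial bijection $\tau$ of $E_\sA^k$ such that
\[
(\varphi^{(k)})^{-1}(t\times\id)\varphi^{(k)}=\tau\times\id \quad\text{on } E_\sA^k\times E_\sR .
\]
Moves of depth $k$ form a semigroup. By \eqref{eq:comp} every move has depth $m$, with $\tau=\psi_\sA(t\times\id)\psi_\sA^{-1}$. If $t$ has depth $k\geq1$, the recursion for $\varphi^{(k)}$ gives
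\[
(\id\times\varphi^{(k-1)})^{-1}(\hat t\times\id)(\id\times\varphi^{(k-1)})=\tau\times\id .
\]
Restrict both sides to the paths which begin with $a$ and whose image begins with $a'$. This shows that $t_{a',a}$ has depth $k-1$, with the partial bijection that sends $\mu$ to $\mu'$ when $\tau(a\mu)=a'\mu'$. Hence every element of $T_k$ has depth $k$. A range-preserving partial bijection of $E_\sA^0=V$ is the identity on its domain. So a move of depth $0$ is the identity on a union of sets $vE_\sR$, and (3) follows from (1).
\end{proof}

Declare two edges of $\sR$ equivalent if they lie in the domains of the same elements of $T_k$, and call the equivalence classes \emph{$k$-cells}. All edges in a cell have the same source. If $t,t'\in T_k$ and $x\in\dom t$, then $tx\in\dom t'$ exactly when $x\in\dom t't$. Applying this to $t$ and to $t^{-1}$, we see that $t$ maps each $k$-cell in its domain onto a $k$-cell. The $k$-cells therefore split into $T_k$-orbits. We denote the orbit of $c$ by $[c]$, and the set of orbits by $V_k$.

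For $d\subseteq E_\sR$ put $\hat d=\{ax\in E_\sA\times E_\sR : a\cdot x\in d\}$. For a cell $c$ and an edge $a\in E_\sA$ ending at the source of $c$, put $ac=\{ax:x\in c\}$.

\begin{lem}\label{l:cells}
Let $1\leq k\leq m$.
\begin{enumerate}
\item Each $(k-1)$-cell is a union of $k$-cells. On each $k$-cell in its domain, an element of $T_{k-1}$ agrees with an element of $T_k$ of the same degree.
\item If $d$ is a $k$-cell, then $\hat d$ is a disjoint union of sets $ac$, where $c$ is a $(k-1)$-cell. If $t\in T_k$ is defined on $d$, then $\hat t$ maps $\hat d$ onto $\widehat{td}$, and maps each such $ac$ onto a set $a'c'$ with $c'=t_{a',a}c$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (1) follows from Lemma \ref{l:semi}(2). For (2), let $t\in T_k$ and $e=t^{-1}t$. Then $a\cdot x\in\dom t$ if and only if $x\in\dom e_{a,a}$. Since $e_{a,a}\in T_{k-1}$, the $k$-cell of $a\cdot x$ depends only on $a$ and on the $(k-1)$-cell of $x$. This proves the first assertion. The equality $\hat t(\hat d)=\widehat{td}$ holds by definition. Finally, if $\hat t(ax)=a'x'$ for one $x\in c$, then $t_{a',a}\in T_{k-1}$ is defined on all of $c$, so $\hat t(ac)=a'(t_{a',a}c)$.
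\end{proof}

\begin{thm}\label{t:same}
Let $\sA$ and $\sB$ be essential $G$-matrices with a concrete shift of lag $m$ satisfying \eqref{eq:comp}. Suppose that $G$ is trivial, or that $G$ is torsion-free and $\sA^m$ has entries in $\bbN[G]$. Then $\sA$ and $\sB$ are SSE with lag $m$. If $\sA$ and $\sB$ are finite (or countable), the matrices in \eqref{eq:sse} can be chosen finite (or countable, respectively).
\end{thm}

\begin{proof}
We first check that $\deg t=1$ whenever $t\in T_k$ maps a $k$-cell $c$ onto itself. Only the torsion-free case needs an argument. There $\sR$ has entries in $\bbN[G]$, because $\sR\sS=\sA^m$ and $\sS$ has no zero rows. For $x\in c$, the move $t$ permutes the finitely many edges in $c$ with range $r(x)$. So $t^nx=x$ for some $n\geq1$, whence $(\deg t)^n=1$ and $\deg t=1$.

Working orbit by orbit, we can therefore choose elements $\gamma_k(c)\in G$ for the $k$-cells $c$ such that
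\begin{equation}\label{eq:gauge}
\gamma_k(tc)=(\deg t)\,\gamma_k(c)\quad\text{whenever } t\in T_k \text{ is defined on } c .
\end{equation}
By Lemma \ref{l:semi}(3), the $0$-cells are the sets $vE_\sR$ and each is its own orbit. We identify $V_0$ with $V$ and take $\gamma_0=1$. The $m$-cells are the singletons, and two of them lie in one orbit exactly when they have the same range. As $\sR$ has no zero columns, we may identify $V_m$ with $W$. We take $\gamma_m(\{x\})=\ell(x)$.

Define $\sR_k$ over $V_{k-1}\times V_k$ and $\sS_k$ over $V_k\times V_{k-1}$ by
\[
\sR_k([c],D)=\sum_{\substack{d\in D\\ d\subseteq c}}\gamma_{k-1}(c)^{-1}\gamma_k(d),\qquad
\sS_k([d],C)=\sum_{\substack{a\in E_\sA,\ c\in C\\ ac\subseteq\hat d}}\gamma_k(d)^{-1}\ell(a)\gamma_{k-1}(c).
\]
If the representative $c$ in the first sum is replaced by $tc$, then $d\mapsto td$ matches the terms, by Lemma \ref{l:cells}(1) and \eqref{eq:gauge}. If $d$ in the second sum is replaced by $td$, then $\hat t$ matches the terms, by Lemma \ref{l:cells}(2) and the following consequence of \eqref{eq:deg} and \eqref{eq:gauge}:
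\[
\gamma_k(td)^{-1}\ell(a')\gamma_{k-1}(t_{a',a}c)=\gamma_k(d)^{-1}\ell(a)\gamma_{k-1}(c).
\]
So both matrices are well defined.

For $0\leq k\leq m$, a $k$-cell $d$ and $D\in V_k$, put
\[
\sA_k([d],D)=\sum_{\substack{a\in E_\sA,\ d'\in D\\ ad'\subseteq\hat d}}\gamma_k(d)^{-1}\ell(a)\gamma_k(d').
\]
Let $k\geq1$. Partition $\hat d$ into sets $ac$, and then partition each $(k-1)$-cell $c$ into $k$-cells. The factors $\gamma_{k-1}(c)$ cancel, and we get $\sS_k\sR_k=\sA_k$. Next, for a $(k-1)$-cell $c$, partition $\hat c$ into the sets $\hat d$ with $d\subseteq c$ a $k$-cell, and then partition each $\hat d$ into sets $ac'$. The factors $\gamma_k(d)$ cancel, and we get $\sR_k\sS_k=\sA_{k-1}$. In particular each $\sA_k$ is well defined.

It remains to identify the two ends. For $d=vE_\sR$, the set $\hat d$ consists of the paths $ax$ with $s(a)=v$, so $\sA_0=\sA$. For $d=\{y\}$, the equation $\varphi(ax)=yb$ matches the elements $ax$ of $\hat d$ with the edges $b\in E_\sB$ starting at $r(y)$. Here $r(x)=r(b)$ and $\ell(y)^{-1}\ell(a)\ell(x)=\ell(b)$, so $\sA_m=\sB$.

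If $\sA$ and $\sB$ are finite (or countable), then so is $E_\sR$, since $\sR\sS=\sA^m$ and $\sS$ has no zero rows. The same then holds for all the matrices we constructed.
\end{proof}

Theorem \ref{t:A} and Theorem \ref{t:B}(1) follow from Propositions \ref{p:three} and \ref{p:easy} and Theorem \ref{t:same}.

\section{The optimal lag for matrices over groups}\label{s:groups}

In this section we complete the proof of Theorem \ref{t:B}. For a general group, a move of non-trivial degree may preserve a cell, and then \eqref{eq:gauge} has no solution. We avoid this by not identifying cells at all. The argument is the classical one of splitting states from both ends \cite{Wil73, LM95}, with the two middle steps merged into one.

\begin{prp}\label{p:upper}
Essential $G$-matrices with a concrete shift of lag $m$ satisfying \eqref{eq:comp} are SSE with lag $2m-1$.
\end{prp}

\begin{proof}
Extend the notation $a\cdot x$ to paths by iteration. For $0\leq k\leq m$, write $x\approx_k x'$ if $s(x)=s(x')$ and $\mu\cdot x=\mu\cdot x'$ for every $\mu\in E_\sA^{m-k}$ ending at $s(x)$. Then $\approx_k$ refines $\approx_{k-1}$, and $x\approx_{k-1}x'$ implies $a\cdot x\approx_k a\cdot x'$. For $\mu\in E_\sA^m$, equation \eqref{eq:comp} says that $\mu\cdot x$ is the first edge of $\psi_\sA^{-1}(\mu)$. So the $\approx_0$-classes are the sets $vE_\sR$.

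Let $\sC_k$ be the matrix indexed by the $\approx_k$-classes with entries $\sC_k(c,c')=\sum_{a\cdot c'\subseteq c}\ell(a)$. Then $\sC_0=\sA$. For a $\approx_{k-1}$-class $c$ and a $\approx_k$-class $d$, let $\sR_k(c,d)$ be $1$ if $d\subseteq c$ and $0$ otherwise, and let $\sS_k(d,c)=\sum_{a\cdot c\subseteq d}\ell(a)$. Then $\sR_k\sS_k=\sC_{k-1}$ and $\sS_k\sR_k=\sC_k$. So $m-1$ elementary steps lead from $\sA$ to $\sC=\sC_{m-1}$.

Now let $y\cdot b$ be the last edge of $\varphi^{-1}(yb)$. Write $y\approx'y'$ if $r(y)=r(y')$ and $y\cdot b=y'\cdot b$ for every $b\in E_\sB$ starting at $r(y)$. Apply the preceding argument to $\varphi^{-1}$, with edges reversed and labels inverted. It shows that $m-1$ elementary steps lead from $\sB$ to the matrix $\sC'$ indexed by the $\approx'$-classes with entries $\sC'(e,e')=\sum_{e\cdot b\subseteq e'}\ell(b)$.

For $x,y\in E_\sR$ put
\[
\sT(y,x)=\sum_{a\,:\ a\cdot x=y}\ell(y)^{-1}\ell(a)=\sum_{b\,:\ y\cdot b=x}\ell(b)\ell(x)^{-1}.
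\]
The sums agree because both run over the solutions of $\varphi(ax)=yb$. The first shows that $\sT(y,x)$ depends on $x$ only through its $\approx_{m-1}$-class $c$. The second shows that it depends on $y$ only through its $\approx'$-class $e$. We thus obtain a matrix $\sT(e,c)$. With $\sU(c,e)=\sum_{x\in c\cap e}\ell(x)$, the first sum gives $\sU\sT=\sC$ and the second gives $\sT\sU=\sC'$. The total lag is $2(m-1)+1$.
\end{proof}

\begin{exm}\label{e:sharp}
Let $m\geq2$ and $1\neq g\in G$. Let $H$ be the subgroup generated by $g$, and put $u=\sum_{h\in H}h$. Let $N=10m(m+1)$, and let $t_p=10m(p+1)$ for $0\leq p<m$. We define $\sA$ and $\sB$ on the vertex set $\{0,\dots,N-1\}$. Their non-zero entries are
\[
\sA(0,0)=\sB(0,0)=1,\qquad \sA(i-1,i)=\alpha_i,\qquad \sB(i-1,i)=\beta_i,
\]
with indices modulo $N$. For each $p$ and $t=t_p$ we set
\[
(\alpha_t,\ \alpha_{t+p},\ \alpha_{t+m})=(2,\ u,\ 2),\qquad (\beta_{t+p-m},\ \beta_t,\ \beta_{t+p})=(1+g,\ u,\ 1+g).
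\]
When $p=0$ two positions coincide, and we multiply the two values. All other $\alpha_i$ and $\beta_i$ equal $1$. Both matrices are primitive, and they have entries in $\bbN[G]$ if $g$ has finite order.
\end{exm}

\begin{lem}\label{l:aligned}
The matrices of Example \ref{e:sharp} are aligned shift equivalent with lag $m$.
\end{lem}

\begin{proof}
Away from the vertices $t_p$ the two matrices agree. There we let $\sR$ be the identity, let $\sS$ be $\sA^m$, and take the identity maps on paths. The alignment equations involve paths of length $m+1$, so it suffices to construct and check the concrete shift near one vertex $t=t_p$.

A \emph{configuration} is a triple $(a,c,b)$, where $a,b\in\{0,1\}$ and $c$ is an integer taken modulo the order of $g$ (so $c\in\bbZ$ if the order is infinite). Introduce further variables $c'=c-a-b$, $d=c-b$ and $e=c-a$. In the following table, a position which carries a variable has one edge for each value of that variable, with the label shown in brackets.
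\[
\begin{array}{l|lll}
\sA \text{ from } t+i-1 \text{ to } t+i & a\,[1]\colon i=0 & c\,[g^c]\colon i=p & b\,[1]\colon i=m\\[2pt]
\sB \text{ from } t+i-1 \text{ to } t+i & a\,[g^a]\colon i=p-m & c'\,[g^{c'}]\colon i=0 & b\,[g^b]\colon i=p\\[2pt]
\sR \text{ from } t+i \text{ to } t+i & a\,[g^a]\colon p-m\leq i<0 & d\,[g^d]\colon 0\leq i<p & b\,[1]\colon p\leq i<m\\[2pt]
\sS \text{ from } t+i \text{ to } t+i+m & a\,[1]\colon {-m}\leq i<p-m & e\,[g^e]\colon p-m\leq i<0 & b\,[g^b]\colon 0\leq i<p
\end{array}
\]
A position carrying two variables has one edge for each pair of values, with the product label. A position carrying none has one edge labelled $1$. The first two rows describe the given matrices, and the last two define $\sR$ and $\sS$ near $t$.

Consider any non-zero entry of one of the equations $\sA\sR=\sR\sB$, $\sB\sS=\sS\sA$, $\sR\sS=\sA^m$ and $\sS\sR=\sB^m$. By the table, either both sides carry the same variables with the same labels, or their variables are related in one of the following ways:
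\[
\begin{array}{lll}
(a,d)\leftrightarrow(a,c') & \text{in } \sA\sR=\sR\sB \text{ and } \sS\sR=\sB^m, & \text{with label } g^{c-b},\\
(c,b)\leftrightarrow(d,b) & \text{in } \sA\sR=\sR\sB \text{ and } \sR\sS=\sA^m, & \text{with label } g^{c},\\
(a,e)\leftrightarrow(a,c) & \text{in } \sB\sS=\sS\sA \text{ and } \sR\sS=\sA^m, & \text{with label } g^{c},\\
(c',b)\leftrightarrow(e,b) & \text{in } \sB\sS=\sS\sA \text{ and } \sS\sR=\sB^m, & \text{with label } g^{c-a},\\
(a,c,b)\leftrightarrow(a,c',b) & \text{in } \sA\sR=\sR\sB \text{ when } p=0, & \text{with label } g^{c}.
\end{array}
\]
Each is an invertible change of variables, and the label shown is the total label on either side. We obtain four path isomorphisms, each of which sends the path determined by a configuration to the path determined by the same configuration. Every path of length $m+1$ near $t$, in $\sA$ or in $\sB$, is determined by some configuration. Hence
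\[
(\psi_\sA\times\id)(\id\times\varphi_\sS)(\varphi_\sR\times\id)(\id\times\psi_\sA^{-1})=\id,
\]
and likewise for $\sB$.
\end{proof}

\begin{thm}\label{t:lower}
The matrices of Example \ref{e:sharp} are not SSE with lag $2m-2$.
\end{thm}

\begin{proof}
Put $n=2m-2$, and suppose that $\sR_1,\dots,\sR_n,\sS_1,\dots,\sS_n$ form an SSE. Cut it in the middle by setting
\[
\sU=\sR_1\cdots\sR_{m-1},\quad \sU'=\sS_{m-1}\cdots\sS_1,\quad \sQ=\sS_n\cdots\sS_m,\quad \sQ'=\sR_m\cdots\sR_n .
\]
Then $\sP=\sU\sQ'$ and $\sP'=\sQ\sU'$ form a shift equivalence with lag $n$. We also have $\sU\sU'=\sA^{m-1}$, $\sP\sQ=\sA^{m-1}\sU$ and $\sQ'\sP'=\sU'\sA^{m-1}$. Consequently
\begin{equation}\label{eq:cut}
\sA^{3m}\sU=\sP\sB^{2m+1}\sQ\qquad\text{and}\qquad \sU'\sA^{3m}=\sQ'\sB^{2m+1}\sP'.
\end{equation}

\emph{Step 1. There is $j\in\{0,\dots,n\}$ such that, for $0<i<N-2n$, the only non-zero entry in row $i$ of $\sP$ is $\sP(i,i+j)$, and the only one in column $i+n$ of $\sP'$ is $\sP'(i+j,i+n)$.}

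Since $\sA^n(0,0)\neq0$, there is $w$ with $\sP(0,w)\sP'(w,0)\neq0$. Then $\sB^n(w,w)\neq0$, which forces $w=0$ because $n<N$. Now if $\sP(i,w)\neq0$, then $\sB^{i+n}(0,w)=(\sP'\sA^i\sP)(0,w)\neq0$, so $w\leq i+n$. In the same way, $\sP'(w,v)\neq0$ implies $v\leq w+n$.

Let $0<i<N-2n$ and choose $w$ with $\sP(i,w)\neq0$. Row $w$ of $\sP'$ is non-zero, and $\sP\sP'=\sA^n$ shows that it is supported at $i+n$. Hence $i\leq w\leq i+n$. Since $\sP'\sP=\sB^n$, the non-zero row $i+n$ of $\sP$ is supported at $w+n$. So if $\sP'(w',i+n)\neq0$, then $\sB^n(w',w+n)\neq0$, and $w'=w$. Thus column $i+n$ of $\sP'$ is supported at $w$ alone, and $w$ is determined by $i$. The equation $\sA\sP=\sP\sB$ shows that $j=w-i$ does not depend on $i$.

It follows that $\sP(i,i+j)\,\sP'(i+j,i+n)=\sA^n(i,i+n)$. When this entry is $1$, both factors are single elements of $G$.

\emph{Step 2. We have $j\leq m-2$.}

Otherwise $i=t_0-m-j$ satisfies $i+n<t_0$. Then $\alpha_i=1$ and $\sA^n(i,i+n)=1$, so $\sP(i,i+j)\in G$. But $\sA\sP=\sP\sB$ gives
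\[
\sP(i,i+j)=\sP(i-1,i+j-1)\,\beta_{t_0-m}=\sP(i-1,i+j-1)(1+g),
\]
and the right side is not a single element of $G$.

\emph{Step 3. We reach a contradiction at $t=t_p$, where $p=j+1$.}

Note that $1\leq p<m$. Put $v=t-3m$ and $v'=t+4m-1$. By Step 1, both $x=\sP(v,v+j)$ and $y=\sP'(v'-n+j,v')$ are elements of $G$. For a column index $z$ of $\sU$, let $F_z=(\sA^{3m}\sU)(v,z)$ and $F'_z=(\sU'\sA^{3m})(z,v')$. Evaluating both sides of the equations \eqref{eq:cut}, we get
\begin{equation}\label{eq:F}
\begin{aligned}
F_z&=2\,\sU(t,z)=x(1+g)\,\sQ(t+p-m,z),\\
F'_z&=2\,\sU'(z,t+m-1)=\sQ'(z,t+p-1)\,(1+g)y .
\end{aligned}
\end{equation}
Moreover,
\begin{equation}\label{eq:total}
\sum_zF_zF'_z=\sA^{7m-1}(v,v')=4u .
\end{equation}
Since $\sA^{7m-1}=\sP\sB^{5m+1}\sP'$, this entry also equals $x(1+g)u(1+g)y=4xuy$. Hence $H=xHy$.

Choose $z$ with $F_zF'_z\neq0$, and choose elements $q,q'\in G$ which occur in $\sQ(t+p-m,z)$ and $\sQ'(z,t+p-1)$ respectively. By \eqref{eq:F}, the distinct elements $xq$ and $xgq$ occur in $F_z$, and $q'y$ and $q'gy$ occur in $F'_z$, each with coefficient at least $2$. By \eqref{eq:total} we have $xqq'y\in H=xHy$. So $qq'$ lies in $H$ and commutes with $g$, which gives
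\[
(xgq)(q'y)=(xq)(q'gy).
\]
This element has coefficient at least $8$ in $F_zF'_z$, contradicting \eqref{eq:total}.
\end{proof}

Propositions \ref{p:three}, \ref{p:easy} and \ref{p:upper} give the first assertion of Theorem \ref{t:B}. Lemma \ref{l:aligned} and Theorem \ref{t:lower} give part (2), with $g$ chosen of finite order when $G$ has torsion.

\section{SSE of graph correspondences for infinite graphs}\label{s:corr}

In this section $G$ is trivial. We attach a multiplicity matrix to every C*-correspondence, with no restriction on the coefficient algebras, so that tensor products become matrix products. This yields Theorem \ref{t:C}. We then construct the example in Theorem \ref{t:D}.

We use the following standard facts (see \cite[Chapter 5]{Dix77} and \cite[Section 3.8]{Ped79}). All representations are non-degenerate. The central projections of $\A^{**}$ form a complete Boolean algebra $Z(\A)$, and each of them is the central cover $c(\pi)$ of some representation $\pi$. Two representations have the same cover exactly when they have unitarily equivalent multiples, and $c(\bigoplus\pi_i)=\bigvee c(\pi_i)$. Each $e\in Z(\A)$ cuts $\pi$ down to a subrepresentation $e\pi$ with cover $e\,c(\pi)$. If $\pi$ is irreducible, then $c(\pi)$ is an atom, and the representations with this cover are the multiples of $\pi$.

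An $\A$--$\B$ correspondence $X$ induces a representation $\pi$ of $\B$ on $\mathcal H$ to the representation $\Ind_X\pi$ of $\A$ on $X\otimes_\B\mathcal H$. Induction preserves direct sums, and $\Ind_{X\otimes Y}\cong\Ind_X\Ind_Y$ (see \cite[Section 2.4]{RW98}). Hence
\[
f_X\colon Z(\B)\to Z(\A),\qquad f_X(c(\pi))=c(\Ind_X\pi),
\]
is well defined, preserves arbitrary joins, and satisfies $f_{X\otimes Y}=f_Xf_Y$.

Let $\Omega(\A)$ be the set of ultrafilters of $Z(\A)$. We call $x\in\Omega(\A)$ \emph{pure} if it is generated by the cover of an irreducible representation $\pi_x$. For $x\in\Omega(\A)$ and $y\in\Omega(\B)$, write $x\to_Xy$ if $f_X(e)\in x$ for every $e\in y$. This is the relation dual to $f_X$ in the sense of J\'onsson and Tarski \cite{JT51}, and the next lemma is a standard part of that duality.

\begin{lem}\label{l:JT}
We have $x\to_{X\otimes Y}z$ if and only if $x\to_Xy\to_Yz$ for some $y$.
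\end{lem}

\begin{proof}
One direction follows from $f_{X\otimes Y}=f_Xf_Y$. For the other, suppose $x\to_{X\otimes Y}z$. The set $\{f_Y(e):e\in z\}$ is downward directed, and the filter it generates is disjoint from the ideal $\{e: f_X(e)\notin x\}$. Take $y$ to be an ultrafilter which contains the filter and misses the ideal.
\end{proof}

Let $\overline\bbN=\bbN\cup\{\infty\}$, where $0\cdot\infty=0$ and an arbitrary sum is the supremum of its finite partial sums. We define a matrix $\sM_X$ over $\Omega(\A)\times\Omega(\B)$ with entries in $\overline\bbN$. If $x$ and $y$ are both pure, $\sM_X(x,y)$ is the multiplicity of $\pi_x$ in $\Ind_X\pi_y$, with every infinite cardinal read as $\infty$. Otherwise, $\sM_X(x,y)$ is $\infty$ if $x\to_Xy$ and $0$ if not. In all cases $\sM_X(x,y)\neq0$ exactly when $x\to_Xy$. Isomorphic correspondences have the same matrix.

\begin{prp}\label{p:mult}
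For an $\A$--$\B$ correspondence $X$ and a $\B$--$\C$ correspondence $Y$ we have $\sM_{X\otimes Y}=\sM_X\sM_Y$.
\end{prp}

\begin{proof}
We must show that
\begin{equation}\label{eq:mult}
\sM_{X\otimes Y}(x,z)=\sum_{y\in\Omega(\B)}\sM_X(x,y)\,\sM_Y(y,z).
\end{equation}
If $x$ or $z$ is not pure, both sides lie in $\{0,\infty\}$, and Lemma \ref{l:JT} applies. So assume that both are pure.

For a representation $\rho$ of $\B$, let $\mu(\rho)\in\overline\bbN$ be the multiplicity of $\pi_x$ in $\Ind_X\rho$. This is additive over direct sums. Since $f_X$ preserves joins, there is a largest $e_0\in Z(\B)$ with $c(\pi_x)f_X(e_0)=0$. Then $\mu(\rho)=0$ exactly when $c(\rho)\leq e_0$, and $x\to_Xy$ exactly when $1-e_0\in y$. Also, $y\to_Yz$ exactly when $c(\Ind_Y\pi_z)\in y$. Put $\sigma=(1-e_0)\Ind_Y\pi_z$. The left side of \eqref{eq:mult} is $\mu(\sigma)$, and the non-zero terms on the right are indexed by the ultrafilters which contain $c(\sigma)$.

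Suppose that $\sigma$ is a finite direct sum of irreducible representations. Then these ultrafilters are the pure $y$ for which $\pi_y$ occurs in $\sigma$, and $\pi_y$ occurs with multiplicity $\sM_Y(y,z)$. So \eqref{eq:mult} follows from additivity of $\mu$.

Suppose that it is not. Then $\sigma$ splits into arbitrarily many non-zero summands. On each of them $\mu$ is at least $1$, so $\mu(\sigma)=\infty$. If the right side of \eqref{eq:mult} were finite, only finitely many ultrafilters $y$ would contain $c(\sigma)$, and each would be pure with $\sM_Y(y,z)<\infty$. Every non-zero projection lies in an ultrafilter, so $c(\sigma)$ would be the join of the corresponding atoms $c(\pi_y)$. Then $\sigma$ would be a finite direct sum of irreducible representations, contrary to assumption.
\end{proof}

For $\A=c_0(V)$, the algebra $Z(\A)$ is the power set of $V$. The pure points are the principal ultrafilters, which we identify with $V$. For a countable matrix $\sF$ over $V\times W$, the restriction of $\sM_{X(\sF)}$ to $V\times W$ is $\sF$, with $\aleph_0$ read as $\infty$. For $v\in V$ and $w\in W$, the definitions give
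\begin{equation}\label{eq:ultra}
\begin{aligned}
\sM_{X(\sF)}(v,y)\neq0&\iff\{u:\sF(v,u)\neq0\}\in y,\\
\sM_{X(\sF)}(x,w)\neq0&\iff\{u:\sF(u,w)\neq0\}\in x .
\end{aligned}
\end{equation}

\begin{proof}[Proof of Theorem \ref{t:C}]
An SSE of matrices gives one of correspondences with the same lag, since $X(\sF)\otimes X(\sF')\cong X(\sF\sF')$. Conversely, let $\sA$ and $\sB$ be indexed by $V$ and $W$, and suppose that \eqref{eq:csse} holds for $X(\sA)$ and $X(\sB)$. Put $\Omega_k=\Omega(\C_k)$, $\sR_k=\sM_{R_k}$ and $\sS_k=\sM_{S_k}$. By Proposition \ref{p:mult},
\begin{equation}\label{eq:big}
\sM_{X(\sA)}=\sR_1\sS_1,\qquad \sS_k\sR_k=\sR_{k+1}\sS_{k+1},\qquad \sS_m\sR_m=\sM_{X(\sB)} .
\end{equation}
We shrink the index sets in two stages.

Let $\Gamma$ be the directed graph on $\bigsqcup_k\Omega_k$ with an edge for each non-zero entry of the matrices $\sR_k$ and $\sS_k$. Let $\Omega'_k$ be the set of points of $\Omega_k$ which lie on a path in $\Gamma$, possibly of length zero, with both ends in $V\sqcup W$. The middle point of a path of length two between such points is again such a point. So the equations \eqref{eq:big} remain true after restriction to the sets $\Omega'_k$.

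We claim that $\Omega'_0=V$ and $\Omega'_m=W$. If $V$ and $W$ are finite, then already $\Omega_0=V$ and $\Omega_m=W$. So suppose that $\sA$ and $\sB$ are essential with finite intervals. Write $R_1\otimes\dots\otimes R_m\cong X(\sR)$ and $S_m\otimes\dots\otimes S_1\cong X(\sS)$. Then $\sR\sS=\sA^m$ and $\sS\sR=\sB^m$, so $\sR$ and $\sS$ are essential. By Proposition \ref{p:mult}, every point of $W$ lies on a path in $\Gamma$ from $V$ to $V$. Hence every $y\in\Omega'_0$ lies on a path from some $v\in V$ to some $v'\in V$.

The substitutions $\sR_{k+1}\sS_{k+1}\to\sS_k\sR_k$ turn any composable word from $\Omega_0$ to $\Omega_0$ into a power of $\sR_1\sS_1$. Therefore $\sM_{X(\sA^i)}(v,y)\neq0$ and $\sM_{X(\sA^j)}(y,v')\neq0$ for some $i,j\geq0$. By \eqref{eq:ultra}, the ultrafilter $y$ contains the finite set \eqref{eq:interval}, so it is principal. Thus $\Omega'_0=V$, and by symmetry $\Omega'_m=W$.

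Every sum in $\overline\bbN$ is attained on a countable set of indices. Start with $V$ and $W$. For each entry of $\sR_k\sS_k$ or $\sS_k\sR_k$ whose row and column have been chosen, add countably many middle points from $\bigsqcup_k\Omega'_k$ on which that entry is attained. After countably many rounds we obtain countable sets $V_k\subseteq\Omega'_k$, with $V_0=V$ and $V_m=W$, on which \eqref{eq:big} still holds. Countable sums and finite products in $\overline\bbN$ agree with cardinal arithmetic when $\infty$ is read as $\aleph_0$. The restricted matrices are thus an SSE with lag $m$ between $\sA$ and $\sB$.
\end{proof}

When all powers of one matrix have finite entries, the other need not be assumed to have finite intervals.

\begin{cor}\label{c:powers}
Let $\sA$ and $\sB$ be countable essential matrices, and suppose that all powers of $\sA$ have finite entries. Then $X(\sA)$ and $X(\sB)$ are SSE with lag $m$ if and only if $\sA$ and $\sB$ are SSE with lag $m$, if and only if they are aligned, balanced or compatible shift equivalent with lag $m$.
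\end{cor}

\begin{proof}
Each condition provides essential matrices $\sR$ and $\sS$ with $\sR\sB^n\sS=\sA^{n+m}$ for all $n$. Hence all powers of $\sB$ have finite entries as well, and Theorems \ref{t:A} and \ref{t:C} apply.
\end{proof}

With the last assertion of Theorem \ref{t:A}, this recovers \cite[Theorem 5.6]{BDR}.

We end with the counterexample. It rests on the fact that the diagonal of the square of the Cantor set is null, so that a correspondence built from $L^2$-spaces does not see it. We partition the complement of the diagonal according to the first differing digit, a device familiar from the colouring algorithm of Cole and Vishkin \cite{CV86}.

\begin{proof}[Proof of Theorem \ref{t:D}]
Give $K=\{0,1\}^\bbN$ the uniform product measure, and let $W$ be the set of non-empty finite binary words. For $w\in W$, let $[w]\subseteq K$ be its cylinder, and let $\bar w$ be $w$ with the last digit changed. The rectangles $[\bar w]\times[w]$ partition the set of pairs of distinct points of $K$. Define $\sB$ over $W\times W$ by
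\[
\sB(w,w')=\begin{cases}\aleph_0&\text{if } [w]\cap[\overline{w'}]\neq\emptyset,\\ 0&\text{otherwise.}\end{cases}
\]
Given $w$ and $w''$, choose distinct points $x\in[w]$ and $y\in[\overline{w''}]$, and let $[\overline{w'}]\times[w']$ be the rectangle containing $(x,y)$. Then $\sB(w,w')\sB(w',w'')\neq0$, so $\sB$ is primitive. The diagonal of $\sB$ vanishes. Since $\tr(\sR\sS)=\tr(\sS\sR)$ for matrices with cardinal entries, $\sB$ is not SSE to $[\aleph_0]$.

Let $\C=C(K)$. Let $R_1=\C$, viewed as a $\bbC$--$\C$ correspondence, and let $S_1=L^2(K)$, viewed as a $\C$--$\bbC$ correspondence. Then
\[
R_1\otimes S_1\cong L^2(K)\cong X([\aleph_0])\qquad\text{and}\qquad S_1\otimes R_1\cong C(K,L^2(K)).
\]
In the last module, $\C$ acts on the left by multiplication operators on $L^2(K)$, and on the right by pointwise scalar multiplication.

Let $R_2$ be the $\C$--$c_0(W)$ correspondence of families $(\xi_w)_{w\in W}$ with $\xi_w\in L^2([\bar w])$ and $\|\xi_w\|\to0$, where $\C$ acts by multiplication. Let $S_2$ be the direct sum $\bigoplus_{w\in W}C([w])$ of Hilbert $\C$-modules, with $c_0(W)$ acting diagonally. We have
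\[
\delta_w(S_2\otimes R_2)\delta_{w'}\cong C([w])\otimes_\C L^2([\overline{w'}])\cong L^2([w]\cap[\overline{w'}]),
\]
which has dimension $\sB(w,w')$. Hence $S_2\otimes R_2\cong X(\sB)$.

The module $R_2\otimes S_2$ is densely spanned by tensors $\xi\otimes f$, where $\xi\in L^2([\bar w])$ and $f\in C([w])$ lie in the summands indexed by the same word $w$. Send such a tensor to the function $y\mapsto f(y)\xi$. Since the rectangles $[\bar w]\times[w]$ are disjoint, this preserves inner products. It therefore extends to an isometric bimodule map $R_2\otimes S_2\to C(K,L^2(K))$. For $\xi\in L^2(K)$, $f\in\C$ and $n\geq1$, its range contains the function
\[
y\mapsto\sum_{|w|\leq n}f(y)1_{[w]}(y)\,1_{[\bar w]}\xi=f(y)\big(\xi-1_{[y_1\cdots y_n]}\xi\big).
\]
Cylinders of length $n$ have measure $2^{-n}$, so $\max_{|w|=n}\|1_{[w]}\xi\|\to0$. These functions thus converge uniformly to $y\mapsto f(y)\xi$. Functions of the latter form span a dense subspace, so the map is surjective. Hence $S_1\otimes R_1\cong R_2\otimes S_2$, and $X([\aleph_0])$ and $X(\sB)$ are SSE with lag $2$.

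Finally, every square matrix $\sF$ is SSE with lag $1$ to its edge matrix, which is indexed by $E_\sF$ and has entry $1$ at $(e,e')$ when $r(e)=s(e')$, and $0$ otherwise. The edge matrices of $[\aleph_0]$ and $\sB$ are countable and primitive. Their graph correspondences are SSE, but their traces are $\aleph_0$ and $0$.
\end{proof}

\end{document}
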